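\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{SEMISTAR FACTORIZATION INTO PRIME IDEALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A15, 13A18, 13F05}
\keywords{Semistar operation, prime factorization, Dedekind domain, Krull domain, valuation overring}

\begin{abstract}
Let $\star$ be a semistar operation on an integral domain $D$. El Baghdadi, Fontana and Picozza characterized the $\star$--Dedekind domains by a comaximal factorization of ideals into primes, taken with respect to the stable operation of finite type associated to $\star$. We study factorization with respect to $\star$ itself, assuming neither stability, nor finite type, nor comaximality.

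We determine all pairs $(D,\star)$ for which every nonzero ideal is uniquely a $\star$--product of quasi--$\star$--primes. They are described by a canonical family of strongly discrete valuation overrings, one for each quasi--$\star$--prime. For a family of DVRs of finite character, the description becomes a system of proximity inequalities, and every finite acyclic multigraph arises. We also characterize the existence of factorizations, without uniqueness, when the quasi--$\star$--primes satisfy the ascending chain condition. Each ideal then has exactly one reduced factorization, and we show that this can fail without the chain condition. The theorem on $\star$--Dedekind domains is recovered as the stable case, and a question of the same authors is answered in the negative.
\end{abstract}

\maketitle

\section{Introduction and background results}

Factorization of ideals into primes characterizes Dedekind domains, and it persists in Krull domains if products are taken up to divisorial closure. El Baghdadi, Fontana and Picozza \cite{EFP} gave a common treatment of the two facts by means of semistar operations. They proved that $D$ is a $\star$--Dedekind domain if and only if every nonzero ideal $I$ satisfies
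\[
I^{\tilde\star}=(P_1^{e_1}\cdots P_n^{e_n})^{\tilde\star}
\]
for suitable pairwise $\star_f$--comaximal quasi--$\star_f$--primes $P_i$, and that the factorization is then unique \cite[Theorem 4.25]{EFP}. Here $\tilde\star$ is the stable operation of finite type associated to $\star$. They also observed that the equivalence fails if $\tilde\star$ is replaced by $\star_f$ \cite[Remark 4.26]{EFP}. This leaves the problem of finding the semistar operations that do admit prime factorization.

Related results are known in abstract ideal theory. Dedekind monoids for finitary ideal systems are treated in \cite[Chapter 23]{HK}. By Anderson and Jayaram \cite[Theorem 2.6]{AJ}, a principally generated lattice domain whose elements are products of primes is one-dimensional. Dumitrescu and Epure \cite[Theorem 23]{DE} showed that it suffices to factor the principal elements into comaximal prime powers, and Olberding and Reinhart \cite[Theorem 4.6]{OR} obtained dimension at most one from factorization into radical elements. These three theorems require a lattice generated by principal elements (cf. \cite[Remark 4.8]{OR}). The lattice of quasi--$\star$--ideals need not have this property when $\star$ is not stable. In fact, we will meet unique factorization in every finite dimension, even for star operations.

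In the present paper $\star$ is arbitrary. In Section 2 we introduce reduced factorizations, prove their uniqueness, and characterize their existence (Theorem \ref{thm:red}). This settles the existence of prime factorizations whenever the quasi--$\star$--primes satisfy the ascending chain condition (ACC), and so for every semistar operation on a Noetherian or finite-dimensional domain.

Section 3 contains the main result, Theorem \ref{thm:main}. With no hypothesis on $D$ or $\star$, it characterizes unique factorization in terms of valuation overrings. To each quasi--$\star$--prime $P$ there corresponds a valuation domain $V_P$, possibly of higher rank, which takes over the role played by the DVR $D_P$ in \cite{EFP}.

In Section 4 we turn this criterion into numerical inequalities, for operations defined by DVRs of finite character. We then describe comaximal factorization for an arbitrary $\star$, and show that the $\star$--Dedekind domains are those with unique factorization and $V_P=D_P$ for all $P$. Finally, we answer the question posed in \cite[Remark 4.17]{EFP}.

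\bigskip
\centerline{$\ast\quad\ast\quad\ast$}
\bigskip

Throughout, $D$ is an integral domain with quotient field $K$. A \emph{semistar operation} is a closure operation $E\mapsto E^\star$ on the nonzero $D$--submodules of $K$ such that $(xE)^\star=xE^\star$ for $0\ne x\in K$. It is a \emph{(semi)star operation} if $D^\star=D$, and it is \emph{stable} if it commutes with finite intersections. Always $(EF)^\star=(E^\star F^\star)^\star$. The module $E^{\star_f}$ is the union of the $F^\star$ with $F\subseteq E$ nonzero and finitely generated. For $\tilde\star$ and for the $v$-- and $t$--operations we refer to \cite[Section 1]{EFP}.

By an \emph{ideal} of $D$ we always mean a nonzero integral ideal. For ideals $I,J$ we set
\[
I^\bullet:=I^\star\cap D,\qquad (I:J):=\{x\in D\mid xJ\subseteq I\},
\]
and we write $I\sim J$ if $I^\star=J^\star$ (equivalently, $I^\bullet=J^\bullet$). If $I=I^\bullet$, then $I$ is a \emph{quasi--$\star$--ideal}. In this case $(I:J)$ is again a quasi--$\star$--ideal, and it depends only on $I$ and $J^\star$. We denote by $\cP$ the set of \emph{quasi--$\star$--primes}, that is, of prime quasi--$\star$--ideals, ordered by inclusion.

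The domain $D$ is \emph{$\star$--Noetherian} if it has the ACC on quasi--$\star$--ideals. Equivalently, each ideal $I$ contains a finitely generated ideal $F\sim I$ \cite[Lemma 3.3]{EFP}, so that $\star$ and $\star_f$ agree on ideals. It is \emph{$\star$--Dedekind} if, in addition, $D_M$ is a valuation domain for each quasi--$\star_f$--maximal ideal $M$. The \emph{$\star$--cancellation law} holds if $AB\sim AC$ implies $B\sim C$, for all ideals $A,B,C$. Applying it to $B+C$ and $C$, we see that $AB\subseteq(AC)^\star$ then implies $B\subseteq C^\star$.

Let $\NN=\{0,1,2,\dots\}$, let $\ZZ^{(\cP)}$ be the free abelian group with basis $\{[P]\mid P\in\cP\}$, and for $\alpha=\sum\alpha_P[P]\in\NN^{(\cP)}$ set $\Pi(\alpha):=\prod P^{\alpha_P}$, with $\Pi(0)=D$. A \emph{$\star$--factorization} of an ideal $I$ is an $\alpha\in\NN^{(\cP)}$ such that $I\sim\Pi(\alpha)$. Each prime in $\supp\alpha$ then contains $I$.

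\section{Reduced semistar factorizations}

We say that a $\star$--factorization $\alpha$ of $I$ is \emph{reduced} if no factor can be enlarged without changing the $\star$--product, that is, if
\[
\bigl(I^\bullet:\Pi(\alpha-[P])\bigr)=P\quad\text{for each }P\in\supp\alpha .
\]
An element $\gamma\in\ZZ^{(\cP)}$ is \emph{initially positive} if $\gamma_P>0$ for each minimal element $P$ of $\supp\gamma$. Note that $0$ is the only element $\gamma$ such that both $\gamma$ and $-\gamma$ are initially positive.

\begin{lemma}\label{lem:key}
Let $\alpha$ be a reduced $\star$--factorization of $I$ and let $\beta\in\NN^{(\cP)}$. If $\Pi(\beta)\subseteq I^\star$, then $\beta-\alpha$ is initially positive. In particular, an ideal has at most one reduced $\star$--factorization.
\end{lemma}

\begin{proof}
Write $\alpha=\kappa+\alpha'$ and $\beta=\kappa+\beta'$ in $\NN^{(\cP)}$, where $\alpha'$ and $\beta'$ have disjoint supports. If $P\in\supp\alpha'$, then $\Pi(\beta')\Pi(\alpha-[P])\subseteq\Pi(\beta)\subseteq I^\bullet$, and so $\Pi(\beta')\subseteq P$. Hence $P$ properly contains a member of $\supp\beta'$, and is not minimal in $\supp(\beta-\alpha)$.
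\end{proof}

The construction by successive colon ideals in the next proof is close to the prime extension filtrations of Noetherian modules studied in \cite{TDM}.

\begin{thm}\label{thm:red}
Let $D$ be an integral domain and $\star$ a semistar operation on $D$. The following are equivalent:
\begin{enumerate}
\item[(1)] Every ideal has a reduced $\star$--factorization.
\item[(2)] For each proper quasi--$\star$--ideal $I$:
\begin{enumerate}
\item[(a)] if $P$ is a minimal prime of $I$, then $I\sim PJ$ for some ideal $J$;
\item[(b)] the ideals of the form $(I:J)$ satisfy the ACC.
\end{enumerate}
\end{enumerate}
In this case, the primes in the reduced $\star$--factorization of a quasi--$\star$--ideal $I$ are precisely the primes of the form $(I:J)$.
\end{thm}

\begin{proof}
Assume (1), and let $\alpha$ be the reduced factorization of $I=I^\bullet$. We begin with the last statement. The members of $\supp\alpha$ have the required form by definition. Conversely, let $P=(I:J)$ be prime, so that $P\in\cP$. Replacing $J$ by $I+J$, we may assume $I\subseteq J$. Let $\tau$ be the reduced factorization of $J$. By Lemma \ref{lem:key}, both $\alpha-\tau$ and $\tau+[P]-\alpha$ are initially positive. If $\alpha'$ is the coordinatewise positive part of $\alpha-\tau$, then $\Pi(\alpha')\subseteq(I:\Pi(\tau))=P$. Thus $P$ contains a minimal element $R$ of $\supp(\alpha-\tau)$, and $\alpha_R>\tau_R$. If $R\ne P$, then $R$ is minimal in the support of $\tau+[P]-\alpha$ and has a negative coefficient there, which is impossible. So $P=R\in\supp\alpha$.

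(1) $\Rightarrow$ (2). A minimal prime of $I$ contains a member of $\supp\alpha$, and therefore equals it. This gives (a). A prime in the reduced factorization of $(I:J)$ has the form $(I:JJ')$, so it belongs to the finite set $\supp\alpha$. Suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are ideals of the form $(I:J)$, with reduced factorizations $\beta_1,\beta_2,\dots$. By Dickson's lemma, $\beta_n-\beta_m\in\NN^{(\cP)}$ for some $m<n$. Then $I_n\subseteq I_m$, a contradiction.

(2) $\Rightarrow$ (1). It suffices to factor a proper quasi--$\star$--ideal $I$. Let $P$ be a minimal prime of $I$. By (b), choose $A=(I:xD)$ maximal among the ideals of this form contained in $P$. For $s\in D\setminus P$ we have $(I:sxD)\subseteq P$, and so $(I:sxD)=A$. It follows that, for $y\in D\setminus A$, we have $(I:yxD)\subseteq P$, and so $(I:yxD)=A$. Thus $A$ is prime, whence $P=A\in\cP$.

Set $I':=(I:P)$. Since $x\in I'\setminus I$, we have $I\subsetneq I'$ and $(I:I')=P$. The ideal $J$ in (a) is contained in $I'$, so $I\sim PI'$. Starting from $I_0:=I$ and repeating this step, we obtain primes $P_k\in\cP$ and a strictly ascending chain $I_k=(I:P_1\cdots P_k)$ with
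\[
I_{k-1}\sim P_kI_k,\qquad (I_{k-1}:I_k)=P_k .
\]
By (b), $I_n=D$ for some $n$. Hence $I_k\sim P_{k+1}\cdots P_n$ for all $k$. The factorization $I\sim P_1\cdots P_n$ is reduced, because $(I:\prod_{j\ne k}P_j)=(I_{k-1}:I_k)=P_k$.
\end{proof}

\begin{cor}\label{cor:acc}
The following are equivalent:
\begin{enumerate}
\item[(1)] Every ideal has a $\star$--factorization, and $\cP$ satisfies the ACC.
\item[(2)] $D$ is $\star$--Noetherian, and condition {\rm(a)} of Theorem \ref{thm:red} holds for each proper quasi--$\star$--ideal.
\end{enumerate}
In this case, every ideal has exactly one reduced $\star$--factorization.
\end{cor}

\begin{proof}
(2) $\Rightarrow$ (1) follows from Theorem \ref{thm:red}. Assume (1), and write $\beta\prec\alpha$ if $\alpha-\beta$ is nonzero and initially positive. Then $\beta$ arises from $\alpha$ by removing some primes and adding finitely many others, each properly containing a removed one. Since $\cP$ has the ACC, the theorem of Dershowitz and Manna on multiset orderings \cite{DM} says that there is no infinite $\prec$--descending sequence.

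Let $\alpha$ be a $\prec$--minimal factorization of $I$. If $(I^\bullet:\Pi(\alpha-[P]))$ properly contained some $P\in\supp\alpha$, then a factorization $\tau$ of this colon ideal would give a factorization $\alpha-[P]+\tau\prec\alpha$ of $I$. So $\alpha$ is reduced, and (a) holds by Theorem \ref{thm:red}. Finally, by Lemma \ref{lem:key}, the reduced factorizations along a strictly ascending chain of quasi--$\star$--ideals are $\prec$--descending. Thus $D$ is $\star$--Noetherian.
\end{proof}

\begin{cor}\label{cor:up}
Let $\star'$ be a semistar operation such that $I^\star\subseteq I^{\star'}$ for each ideal $I$. If every ideal has a reduced $\star$--factorization, then every ideal has a reduced $\star'$--factorization.
\end{cor}

\begin{proof}
A quasi--$\star'$--ideal $I$ is a quasi--$\star$--ideal. The primes in its reduced $\star$--factorization $\alpha$ have the form $(I:J)$, so they are quasi--$\star'$--primes. Since $\Pi(\alpha)\subseteq I\subseteq\Pi(\alpha)^{\star'}$, we see that $\alpha$ is also a reduced $\star'$--factorization.
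\end{proof}

\begin{exs}\label{ex:ufd}
Let $D$ be a UFD, and let $c$ be a closure operation on its ideals such that $xJ^c\subseteq(xJ)^c$ for $0\ne x\in D$. Call an ideal \emph{primitive} if its elements have greatest common divisor $1$. Each nonzero fractional ideal can be written as $aJ$, with $a\in K$ unique up to a unit of $D$ and $J$ primitive. Set $(aJ)^\star:=aJ^c$, and $E^\star:=K$ if $E$ is not fractional. This is a (semi)star operation. For monotonicity, note that $aJ\subseteq a'J'$ forces $x:=a/a'\in D$, and then $xJ^c\subseteq(xJ)^c\subseteq J'^c$.

Suppose that for each ideal $J$ there are $c$--closed primes $P_i$ with $J^c=(P_1\cdots P_n)^c$. If $J$ is primitive, then so are the $P_i$ and their product, and hence $P_i\in\cP$ and $J\sim P_1\cdots P_n$. As the principal primes also belong to $\cP$, every ideal has a $\star$--factorization.

\textbf{(1)} \emph{Factorizations may exist without being unique.} Let $D$ be Noetherian of dimension at least $2$, and let $J^c:=\sqrt J$. Every ideal has a $\star$--factorization, but $P^2\sim P$ for each prime $P$ of height at least $2$.

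\textbf{(2)} \emph{Without the ACC on $\cP$, factorizations may exist while reduced ones do not.} Let $\Lambda$ be the monoid of all sequences $(\lambda_1,\lambda_2,\dots)$ in $\NN$, ordered lexicographically. Let $\varepsilon_n$ be the $n$-th unit sequence, and let $\ell(\lambda)$ be the index of the first nonzero term of $\lambda$, with $\ell(0)=\infty$. A nonempty set $S\subseteq\Lambda$ has an infimum, whose truncation to $n$ terms is the least such truncation of a member of $S$. Hence $\inf(S+S')=\inf S+\inf S'$.

Let $k$ be a field and $D:=k[X_\lambda\mid 0\ne\lambda\in\Lambda]$. Let $\omega$ be the monomial valuation with $\omega(X_\lambda)=\lambda$, and set $\omega(J):=\inf\{\omega(f)\mid 0\ne f\in J\}$. Consider the primes
\[
Q_n:=(X_\lambda\mid\ell(\lambda)\le n),\qquad R_\lambda:=Q_{\ell(\lambda)-1}+X_\lambda D\quad(\lambda\ne0),
\]
where $Q_0=0$. For $n\ge1$ we have $Q_n=\{f\mid\omega(f)\ge\varepsilon_n\}$ and $\omega(Q_n)=\varepsilon_n$; also $\omega(R_\lambda)=\lambda$. Define
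\[
J^c:=\{f\in D\mid\omega(f)\ge\omega(J)\}\cap\bigcap\{R_\lambda\mid J\subseteq R_\lambda\}.
\]
This operation has the properties required of $c$, and the above nonzero primes are $c$--closed. If $\omega(J)=0$, then $J^c=D$. Otherwise set $n:=\ell(\omega(J))$. Then $J\subseteq Q_n$ and $J\not\subseteq Q_{n-1}$, so $J$ lies in every $R_\lambda$ with $\ell(\lambda)>n$ and in none with $\ell(\lambda)<n$. Let $S:=\{\lambda\mid\ell(\lambda)=n,\ J\subseteq R_\lambda\}$. The monomials outside $Q_{n-1}$ that occur in elements of $J$ have values with infimum $\omega(J)$, and each is divisible by all $X_\lambda$ with $\lambda\in S$. Thus $S$ is finite, and
\[
\omega(J)=a\varepsilon_n+\nu+\textstyle\sum_{\lambda\in S}\lambda\qquad\text{with }a\in\NN,\ \nu\in\Lambda,\ \ell(\nu)>n .
\]
With the convention $R_0:=D$, the ideal $Q_n^aR_\nu\prod_{\lambda\in S}R_\lambda$ has the same value as $J$ and lies in the same primes $R_\lambda$. So it has the same $c$--closure as $J$. Therefore every ideal has a $\star$--factorization.

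On the other hand, $I:=\{f\mid\omega(f)\ge(1,1,1,\dots)\}$ is primitive and $c$--closed, and the ideals $(I:X_{\varepsilon_1}\cdots X_{\varepsilon_n}D)$ form a strictly ascending chain. Thus condition (b) of Theorem \ref{thm:red} fails.
\end{exs}

\section{Unique semistar factorization}

Let $\cV$ be a set of valuation overrings of $D$, all different from $K$. We say that $\cV$ \emph{represents} $\star$ if $I^\star=\bigcap_{V\in\cV}IV$ for each ideal $I$, the empty intersection being $K$. A finite subset $\cF\subseteq\cV$ \emph{determines} $I$ if $I^\bullet=D\cap\bigcap_{V\in\cF}IV$; any larger finite subset then does so too. We write $\overline\cF$ for the set of centers on $D$ of the overrings, other than $K$, of the members of $\cF$. Consider the following conditions.
\begin{enumerate}
\item[(V1)] If $V\in\cV$, then every ideal of $D$ extends to a principal ideal of $V$, and the center of $V$ on $D$ generates the maximal ideal of $V$.
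\item[(V2)] Distinct members of $\cV$ have distinct centers, and every overring of a member, other than $K$, is a member.
\item[(V3)] Every ideal is determined by some finite subset of $\cV$, and a finite subset that determines $I$ and $J$ also determines $IJ$.
\end{enumerate}
Under (V1) and (V2), each $V\in\cV$ is \emph{strongly discrete}: for each nonzero prime $\mathfrak q$ of $V$, the ideal $\mathfrak qV_{\mathfrak q}$ is principal. In particular, $\mathfrak q$ is not the union of a strictly ascending chain of primes, so $V$ has the ACC on primes.

\begin{thm}\label{thm:main}
Let $D$ be an integral domain and $\star$ a semistar operation on $D$. The following are equivalent:
\begin{enumerate}
\item[(1)] Every ideal has exactly one $\star$--factorization.
\item[(2)] Every ideal has a $\star$--factorization, and the $\star$--cancellation law holds.
\item[(3)] $\star$ is represented by a set $\cV$ satisfying {\rm(V1)}, {\rm(V2)} and {\rm(V3)}.
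\end{enumerate}
Moreover, $\cV$ is unique. It consists of all valuation overrings $V\ne K$ such that $I^\star\subseteq IV$ for each ideal $I$, and taking centers is a bijection from $\cV$ onto $\cP$.
\end{thm}

We denote by $V_P$ the member of $\cV$ with center $P$. The proof uses Lorenzen's device of forming a lattice-ordered group from a cancellative monoid of ideals (cf. \cite{HK}). We need two standard facts on an abelian lattice-ordered group $G$ \cite{AF}. First, the quotient of $G$ by a convex directed subgroup is lattice-ordered, and the quotient map preserves finite infima. Second, for $p\ge0$, the polar $\{g\mid |g|\wedge p=0\}$ is such a subgroup.

\begin{proof}
(1) $\Leftrightarrow$ (2). Under (1), the monoid of ideals modulo $\sim$ is isomorphic to $\NN^{(\cP)}$, which is cancellative. Under (2), every factorization is reduced, and Lemma \ref{lem:key} applies.

(1) $\Rightarrow$ (3). Let $e(I)=\sum e_P(I)[P]$ be the factorization of $I$, and set $e(x):=e(xD)$. We order $G:=\ZZ^{(\cP)}$ by declaring, for $\alpha,\beta\in\NN^{(\cP)}$, that
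\[
\alpha-\beta\ge0\iff\Pi(\alpha)\subseteq\Pi(\beta)^\star .
\]
By (1) and (2), this is a well-defined partial order compatible with addition. It is in general not the coordinatewise order. Each element of $\NN^{(\cP)}$ is $\ge0$, and each element $\ge0$ is initially positive by Lemma \ref{lem:key}. The element $\alpha-\beta$ is a lower bound of $e(I)$ and $e(J)$ if and only if $(I+J)\Pi(\beta)\subseteq\Pi(\alpha)^\star$. Hence
\[
e(I+J)=e(I)\wedge e(J),
\]
and, by translation, $G$ is lattice-ordered.

\smallskip
\emph{Step 1: construction of the valuations.} Fix $P\in\cP$. Let $\rho:G\to G_P$ be the projection onto the subgroup generated by the $[Q]$ with $Q\subseteq P$. Its kernel is generated by positive elements, so it is directed. It is also convex. Indeed, let $0\le g\le h$ with $\rho(h)=0$. Then $\rho(g)$ and $\rho(h-g)=-\rho(g)$ are both initially positive, so $\rho(g)=0$. We give $G_P$ the quotient lattice order. Its positive elements are again initially positive.

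Set $p:=\rho([P])>0$, and let $0\le g\le p$ in $G_P$. If $\supp g\not\subseteq\{P\}$, then a minimal element of $\supp g$ is also minimal in $\supp(p-g)$, with the opposite coefficient. This is impossible, so $g$ is an integer multiple of $p$, and then $g=0$ or $g=p$. Consequently, if $N$ is the polar of $p$, each $g\ge0$ in $G_P$ satisfies exactly one of $g\in N$ and $g\ge p$. For an arbitrary $g$, the elements $g\vee0$ and $(-g)\vee0$ have infimum $0$, so one of them lies in $N$. Thus $\Gamma_P:=G_P/N$ is totally ordered, and the class of $p$ is its least positive element. The natural map $\phi_P:G\to\Gamma_P$ preserves finite infima, and for $g\ge0$ in $G$,
\begin{equation}\label{eq:phi}
\phi_P(g)>0\iff\rho(g)\ge p,\qquad \phi_P(g)=0\iff\rho(g)\wedge p=0 .
\end{equation}
For $0\ne x\in D$, set $\omega_P(x):=\phi_P(e(x))$. This map takes products to sums, and $e(x+y)\ge e(x)\wedge e(y)$ whenever $x+y\ne0$. So it extends to a valuation of $K$, whose ring $V_P$ contains $D$.

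\smallskip
\emph{Step 2: for each ideal $I$,}
\begin{equation}\label{eq:min}
\phi_P(e(I))=\min\{\omega_P(x)\mid0\ne x\in I\}.
\end{equation}
The left side is a lower bound; suppose that it is not attained. Write $e(I)=\alpha+\sigma$, where $\alpha:=\rho(e(I))$ is regarded as an element of $\NN^{(\cP)}$, and put $\beta:=\alpha+[P]$. For $0\ne x\in I$, \eqref{eq:phi} gives $\rho(e(x))\ge\rho(\beta)$, that is, $\rho(e(x)\wedge\beta)=\rho(\beta)$. But $e(x)\wedge\beta=e(xD+\Pi(\beta))$ has nonnegative coordinates. Hence it equals $\beta+\tau$ with $\tau\in\NN^{(\cP)}$, and so $x\in\Pi(\beta)^\star$. As $x$ is arbitrary, $e(I)\ge\beta$, that is, $\sigma\ge[P]$. This means $\Pi(\sigma)\subseteq P$, although no member of $\supp\sigma$ is contained in $P$. This contradiction proves \eqref{eq:min}.

It follows that $IV_P$ is principal, that $I^\bullet\subseteq IV_P$, and that $PV_P$ is the maximal ideal of $V_P$. If $x\in D\setminus P$, then $\rho(e(x))=0$, so $x$ is a unit of $V_P$. Thus $V_P$ has center $P$, and $\cV:=\{V_P\mid P\in\cP\}$ satisfies (V1).

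\smallskip
\emph{Step 3: for each ideal $I$,}
\begin{equation}\label{eq:dec}
I^\bullet=D\cap\bigcap\{IV_P\mid P\in\supp e(I)\}.
\end{equation}
Let $x\ne0$ belong to the right side, and set $g:=e(I)-e(I+xD)\ge0$. Suppose that $g\ne0$, and let $P$ be minimal in $\supp g$. Then $g_P>0$, so $P\in\supp e(I)$. Also $\phi_P(g)=g_P\,\phi_P([P])>0$, which contradicts $x\in IV_P$. So $g=0$ and $x\in I^\bullet$, proving \eqref{eq:dec}. For $0\ne y\in D$, we have $x/y\in I^\star$ if and only if $x\in(yI)^\bullet$. Therefore $\cV$ represents $\star$.

\smallskip
\emph{Step 4: a valuation overring $V\ne K$ with $I^\star\subseteq IV$ for all $I$ belongs to $\cV$.} The center $P$ of $V$ is nonzero and $P^\bullet\subseteq PV\cap D=P$, so $P\in\cP$. For each ideal $A$ we have $AV=A^\star V=\Pi(e(A))V$. Since $QV=V$ for $Q\not\subseteq P$, the ideal $AV$ depends only on $\rho(e(A))$.

Let $x,y$ be nonzero elements of $D$ with $\omega_P(x)\le\omega_P(y)$, and set $F:=xD+yD$. Then $g:=e(x)-e(F)$ satisfies $g\ge0$ and $\phi_P(g)=0$. By \eqref{eq:phi},
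\[
\rho(e(xD+PF))=\rho(e(F))+(\rho(g)\wedge p)=\rho(e(F)).
\]
Hence $FV=xV+PFV$, and Nakayama's lemma gives $y\in xV$. Thus $V_P\subseteq V$. In a proper overring of $V_P$, the maximal ideal $PV_P$ generates the unit ideal, whereas $PV\ne V$. So $V=V_P$. In particular, (V2) holds.

\smallskip
\emph{Step 5: a finite set $\cF\subseteq\cV$ determines $I$ if and only if $\supp e(I)\subseteq\overline\cF$.} The ``if'' part follows from \eqref{eq:dec}. Conversely, let $\cF$ determine $I$, let $P\in\supp e(I)$, and set $J:=\Pi(e(I)-[P])$. For $V\in\cF$, the ideal $JV$ is principal and $IV=PJV$. Hence
\[
P=(I^\bullet:J)=D\cap\bigcap_{V\in\cF}PV .
\]
As $P$ is prime and $\cF$ is finite, $P=D\cap PV$ for some $V\in\cF$. The localization of $V$ at $\sqrt{PV}$ then has center $P$, so $P\in\overline\cF$. Since $e(IJ)=e(I)+e(J)$ for all ideals $I,J$, condition (V3) follows.

\smallskip
(3) $\Rightarrow$ (2). Let $V_P$ be the member of $\cV$ with center $P$, let $\omega_P$ be its valuation, and let $\omega_P(I)$ be the value of a generator of $IV_P$. We have $I\sim J$ if and only if $\omega_P(I)=\omega_P(J)$ for all centers $P$. This gives the cancellation law. Each center $P$ belongs to $\cP$ and is determined by $\{V_P\}$, because $P\subseteq P^\bullet\subseteq PV_P\cap D=P$.

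Fix an ideal $I$ and a finite set $\cF$ determining it. The set $\overline\cF$ is a finite union of chains with the ACC. Therefore its upward closed subsets satisfy the descending chain condition. For a product $J$ of members of $\overline\cF$, set
\begin{align*}
Z(J)&:=\{R\in\overline\cF\mid\omega_R(J)\ne\omega_R(I)\},\\
U(J)&:=\{Q\in\overline\cF\mid Q\supseteq R\text{ for some }R\in Z(J)\}.
\end{align*}
Call the product \emph{admissible} if none of its factors lies in $U(J)$. The empty product is admissible, so we may choose an admissible $J$ with $U(J)$ minimal. By (V3), $J$ is determined by the rings $V_Q$, where $Q$ runs over its factors. For these rings $IV_Q=JV_Q$. Hence $I\subseteq J^\bullet$, and $\omega_R(I)\ge\omega_R(J)$ for all $R$.

Suppose that $Z(J)\ne\emptyset$. For $V\in\cF$, write $IV=zJV$ with $z\in V$. Then $IV_{\mathfrak q}\ne JV_{\mathfrak q}$ exactly when $z\in\mathfrak q$, and the set of such primes $\mathfrak q$ of $V$, if nonempty, has a least element. As $\cF$ is finite, $Z(J)$ has a minimal element $R$. By (V2) and minimality, $I$ and $J$ have the same extension to each proper overring of $V_R$. So the positive element $\omega_R(I)-\omega_R(J)$ lies in each nonzero convex subgroup of the value group. By (V1), $\ZZ\,\omega_R(R)$ is such a subgroup. Thus $\omega_R(I)=\omega_R(JR^k)$ for some $k\ge1$.

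Multiplication by $R^k$ does not change the values at centers that do not contain $R$. Hence $U(JR^k)\subseteq U(J)\setminus\{R\}$. So $JR^k$ is admissible, contrary to the choice of $J$. We conclude that $Z(J)=\emptyset$. Since $\cF$ determines $I$, this gives $J\subseteq I^\bullet$, and so $I\sim J$.

\smallskip
For the last statement, let $\cV$ be any set as in (3). By Step 4, it is contained in the set constructed in Step 1. We have just factored every ideal into centers of members of $\cV$. As the only factorization of $P\in\cP$ is $[P]$, each $P\in\cP$ is such a center, and the two sets coincide.
\end{proof}

Even factorizations that are not unique impose strong restrictions on valuations. Recall that a valuation overring $V$ is a \emph{$\star$--valuation overring} if $F^\star\subseteq FV$ for each finitely generated ideal $F$.

\begin{cor}
Assume that every ideal has a $\star$--factorization and that $\cP$ satisfies the ACC. Then the $\star$--valuation overrings other than $K$ satisfy {\rm(V1)} and {\rm(V2)}. In particular, they are strongly discrete and are determined by their centers.
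\end{cor}

\begin{proof}
Set $E^{\star'}:=\bigcap EV$, where $V$ runs over the $\star$--valuation overrings. By Corollary \ref{cor:acc}, each ideal $I$ contains a finitely generated $F\sim I$. For each such $V$, it follows that $IV=FV$ is principal and contains $I^\star$. Thus $I^\star\subseteq I^{\star'}$, and the $\star'$--cancellation law holds. By Corollaries \ref{cor:acc} and \ref{cor:up}, Theorem \ref{thm:main} applies to $\star'$. Its set $\cV$ consists exactly of the $\star$--valuation overrings other than $K$.
\end{proof}

\begin{exs}
Let $k$ be a field.

\textbf{(1)} \emph{The rings $V_P$ can have any finite rank.} Let $D:=k[X_1,\dots,X_n]$. Let $V$ be the ring of the valuation that sends $X_i$ to the $i$-th unit vector of the lexicographically ordered group $\ZZ^n$, and set $E^\star:=EV$. The primes $P_i:=(X_1,\dots,X_i)$ belong to $\cP$, and $P_iV=X_iV$. Each $IV$ is generated by a monomial in the $X_i$, so condition (2) of Theorem \ref{thm:main} holds. For $n\ge2$, the domain $D^\star=V$ is not a Krull domain.

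\textbf{(2)} \emph{The family $\cV$ need not have finite character.} Let $D:=k[X_1,X_2]$. For each nonzero prime $P$, let $\omega_P$ be the order valuation of the regular local ring $D_P$, and define $\star$ by all these valuations. Write an ideal as $aJ$ with $J$ primitive. Then $J$ lies in only finitely many primes $M$, all maximal, and $aJ\sim a\prod_M M^{\omega_M(J)}$. So condition (2) of Theorem \ref{thm:main} holds. Here $\omega_M(X_1)>0$ for infinitely many $M$.
\end{exs}

\section{Proximity inequalities and semistar Dedekind domains}

Let $\cW$ be a set of DVR overrings of $D$ of \emph{finite character}, meaning that each nonzero element of $D$ is a nonunit in only finitely many of them. In this case, the criterion of Theorem \ref{thm:main} can be expressed by linear inequalities. Their name and form are borrowed from the theory of complete ideals in two-dimensional regular local rings \cite{Li}.

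\begin{thm}\label{thm:prox}
Let $\cW$ be as above, and set $E^\star:=\bigcap_{W\in\cW}EW$. The following are equivalent:
\begin{enumerate}
\item[(1)] Every ideal has a (necessarily unique) $\star$--factorization.
\item[(2)] The members of $\cW$ have distinct centers. If $\omega_P$ is the normalized valuation with center $P$, then $\omega_P(P)=1$, and there are $c_{PQ}\in\NN$, indexed by the centers $Q\subsetneq P$, such that
\begin{enumerate}
\item[(i)] $\omega_P(x)\ge\sum_{Q}c_{PQ}\,\omega_Q(x)$ for each nonzero $x\in D$;
\item[(ii)] $\omega_P(R)=\sum_{Q}c_{PQ}\,\omega_Q(R)$ for each center $R\subsetneq P$.
\end{enumerate}
\end{enumerate}
In this case, the exponent of $P$ in the factorization of $I$ is
\begin{equation}\label{eq:exp}
e_P(I)=\omega_P(I)-\sum_{Q\subsetneq P}c_{PQ}\,\omega_Q(I).
\end{equation}
\end{thm}

\begin{proof}
The $\star$--cancellation law clearly holds, and the centers belong to $\cP$. Conversely, each $P\in\cP$ is a finite intersection of primary ideals $PW\cap D$. So it equals one of them, and is a center.

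(2) $\Rightarrow$ (1). Define $e_P$ by \eqref{eq:exp}; it takes products of ideals to sums. Applying (i) to an $x\in I$ with $\omega_P(x)=\omega_P(I)$, we get $0\le e_P(I)\le\omega_P(I)$. Hence $J:=\prod_PP^{e_P(I)}$ is a finite product. For a center $R$ we have $e_P(R)=\delta_{PR}$: this is (ii) if $R\subsetneq P$, and is immediate otherwise. Thus $e_P(J)=e_P(I)$ for all $P$. If the finite set $\{P\mid\omega_P(I)\ne\omega_P(J)\}$ had a minimal element, then \eqref{eq:exp} would give a contradiction there. So this set is empty and $I\sim J$.

(1) $\Rightarrow$ (2). By Theorem \ref{thm:main}, $\cW=\{V_P\mid P\in\cP\}$ and $\omega_P(P)=1$. Let $e_P$ denote the exponent of $P$ in the unique factorization. For $Q\in\cP$, set
\[
Q^\sharp:=D\cap\bigcap_{P\supsetneq Q}QV_P .
\]
This ideal contains $Q$. It also contains the finite product $\prod_{P\supsetneq Q}P^{\omega_P(Q)}$, so it is not contained in $Q$. It follows that $\omega_P(Q^\sharp)=\omega_P(Q)-\delta_{PQ}$ for all $P$. Set $c_{PQ}:=e_P(Q^\sharp)$, which vanishes unless $P\supsetneq Q$. Comparing the values under each $\omega_P$, we obtain, for every ideal $I$,
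\[
I\prod_Q(Q^\sharp)^{\omega_Q(I)}\sim\prod_QQ^{\omega_Q(I)} .
\]
Comparing the exponents of $P$ gives \eqref{eq:exp}. Now (i) is the inequality $e_P(xD)\ge0$, and (ii) is the equality $e_P(R)=0$.
\end{proof}

\begin{exs}
\textbf{(1)} Let $(D,M)$ be a regular local ring of dimension at least $2$. Let $\cW$ consist of the localizations at the height-one primes $fD$ and of the ring of the order valuation $\omega_M$. Condition (2) holds with $c_{M,fD}=\omega_M(f)$. Thus $\star$ is a (semi)star operation with unique factorization. However, $D$ is not $\star$--Dedekind, since $M\in\cP$ and $D$ is not a valuation domain.

\textbf{(2)} \emph{Every finite system of proximity numbers occurs.} Take a finite acyclic directed multigraph on $\{1,\dots,n\}$, with $c_{ij}$ edges from $j$ to $i$. Let $a_{ij}$ be the number of paths from $j$ to $i$, with $a_{ii}=1$. Then
\[
a_{ij}=\delta_{ij}+\textstyle\sum_lc_{il}a_{lj},\qquad a_{lj}\ge a_{li}a_{ij}.
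\]
On $D:=k[X_1,\dots,X_n]$, let $\omega_i$ be the monomial valuation with $\omega_i(X_j)=a_{ij}$. The centers $P_i=(X_j\mid a_{ij}>0)$ are distinct, and $c_{il}>0$ implies $P_l\subsetneq P_i$. The second relation gives $\omega_l(P_i)=a_{li}$. The first then gives (ii), and also (i) for monomials. For a general polynomial, apply (i) to one of its monomials of least $\omega_i$--value. So the $\omega_i$ define an operation with unique factorization and with the prescribed numbers $c_{ij}$.
\end{exs}

We now return to the comaximal factorizations of \cite[Theorem 4.25]{EFP}, taken with respect to $\star$ itself. Two ideals $A,B$ are \emph{$\star$--comaximal} if $A+B\sim D$.

\begin{cor}\label{cor:comax}
Let $\star$ be a semistar operation on $D$, and set $T:=D^\star$. The following are equivalent:
\begin{enumerate}
\item[(1)] Every ideal has a $\star$--factorization whose distinct primes are pairwise $\star$--comaximal.
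\item[(2)] Every ideal has a $\star$--factorization, and $\cP$ is an antichain.
\item[(3)] $T$ is a Krull domain, and $I^\star=(IT)^{v_T}$ for each ideal $I$. Distinct height-one primes $\mathfrak p$ of $T$ have incomparable contractions to $D$, and $(\mathfrak p\cap D)T_{\mathfrak p}=\mathfrak pT_{\mathfrak p}$.
\end{enumerate}
In this case, the factorization is unique.
\end{cor}

\begin{proof}
A prime occurring in a factorization of a principal ideal can be cancelled from $\star$--products. Under (1) or (2), each member of $\cP$ contains such a prime.

(1) $\Rightarrow$ (2). If $\cP$ is not an antichain, then there are $R\subsetneq P$ in $\cP$ with $R$ cancellable. Every prime in a factorization of $RP$ contains $R$, and one of them is contained in $R$. Comaximality forces $RP\sim R^k$ with $k\ge1$. Then $P\sim R^{k-1}$, which is absurd.

(2) $\Rightarrow$ (1). If $P\ne Q$ in $\cP$, then no member of $\cP$ contains $P+Q$. So $P+Q\sim D$.

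(2) $\Rightarrow$ (3). Every member of $\cP$ is cancellable, so Theorem \ref{thm:main} applies. By (V1) and (V2), each $V_P$ is a DVR, and its normalized valuation satisfies $\omega_P(I)=e_P(I)$. Hence the $V_P$ have finite character, and $T=\bigcap V_P$ is a Krull domain. No $V_P$ can be omitted from this intersection. Indeed, take $x\in D$ with $\omega_P(x)=1$ and $y\in\Pi(e(x)-[P])\setminus P$; then $y/x$ lies in every $V_Q$ except $V_P$. An irredundant defining family of a Krull domain $T$ consists precisely of the $T_{\mathfrak p}$, and $(IT)^{v_T}=\bigcap IT_{\mathfrak p}$ \cite[Sections 43 and 44]{Gil}. Now (3) follows.

(3) $\Rightarrow$ (2). Apply Theorem \ref{thm:prox} to the rings $T_{\mathfrak p}$. All the sums in that theorem are empty.
\end{proof}

\begin{cor}\label{cor:ded}
Let $\star$ be a semistar operation on $D$. The following are equivalent:
\begin{enumerate}
\item[(1)] $D$ is a $\star$--Dedekind domain.
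\item[(2)] Every ideal has a $\star$--factorization, and $(I\cap J)^\star=I^\star\cap J^\star$ for all ideals $I,J$.
\item[(3)] Every ideal has exactly one $\star$--factorization, and $V_P=D_P$ for each $P\in\cP$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2). By \cite[Section 1 and Theorem 4.11]{EFP}, the rings $D_M$, with $M$ quasi--$\star_f$--maximal, are DVRs of finite character, and $I^\star=I^{\star_f}=\bigcap ID_M$ for each ideal $I$. Thus $\star$ commutes with finite intersections of ideals, and Theorem \ref{thm:prox} gives the factorizations.

(2) $\Rightarrow$ (3). Let $P\in\cP$ and $x/y\in I^\star$, with $x,y$ nonzero in $D$. Set $A:=(yI:xD)$. Then $xA^\star=(yI\cap xD)^\star=xD^\star$, so $A\not\subseteq P$ and $x/y\in ID_P$. Hence $I^\star D_P=ID_P$. It follows that every nonzero ideal of $D_P$ is a product of primes, so $D_P$ is a DVR \cite[Theorem 37.8]{Gil}. Thus $\cP$ is an antichain, the factorization is unique by Corollary \ref{cor:comax}, and $V_P=D_P$.

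(3) $\Rightarrow$ (1). By (V1), each $D_P$ is a DVR, so $\cP$ is an antichain. By Corollary \ref{cor:acc}, $D$ is $\star$--Noetherian. In particular, the quasi--$\star_f$--maximal ideals belong to $\cP$.
\end{proof}

The operation $\tilde\star$ is stable, and $D$ is $\star$--Dedekind if and only if it is $\tilde\star$--Dedekind \cite[Corollary 4.3]{EFP}. So Corollaries \ref{cor:comax} and \ref{cor:ded}, applied to $\tilde\star$, give back \cite[Theorem 4.25]{EFP}.

In \cite[Remark 4.17]{EFP} it is asked whether a (semi)star operation with $\star_f\ne t$ can satisfy the $\star_f$--version of Noether's axioms. This cannot happen.

\begin{prop}
Let $\star$ be a (semi)star operation on $D$. Assume that $D$ is $\star_f$--Noetherian, that it has $\star_f$--dimension one, and that $(F^\star:_KF^\star)=D$ for each finitely generated ideal $F$. Then $D$ is a Krull domain and $\star_f=t$.
\end{prop}

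\begin{proof}
Divisorial ideals are $\star_f$--ideals. Hence they satisfy the ACC, and each $I^v$ equals $F^\star$ for some finitely generated $F$. Thus $(I^v:_KI^v)=D$ for all $I$, so $D$ is completely integrally closed, and therefore a Krull domain. Each $\star_f$--maximal ideal $M$ contains a height-one prime. This prime is divisorial, so it equals $M$ by the assumption on the dimension. Hence $D_M$ is a DVR and $D$ is $\star$--Dedekind. By \cite[Proposition 4.5]{EFP}, $\star_f=t$.
\end{proof}

\begin{rem}
Our characterizations of unique, reduced and comaximal factorization hold for all $D$ and $\star$. For the mere existence of factorizations, we have a criterion only when $\cP$ has the ACC or the $\star$--cancellation law holds. In both cases, existence is equivalent to condition (2) of Theorem \ref{thm:red}. Example \ref{ex:ufd}(2) shows that this equivalence is false in general, and we do not give a substitute for it.
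\end{rem}

\end{document}
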